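\documentclass[oneside]{amsart}
\usepackage{cite,amssymb,mathtools}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\sd}{\mathbin{\triangle}}
\DeclarePairedDelimiter\ceil{\lceil}{\rceil}
\DeclarePairedDelimiter\floor{\lfloor}{\rfloor}

\begin{document}

\title[A first-moment proof for the BTM with slowly varying traps]{A first-moment proof of the functional limit theorem for the Bouchaud trap model with slowly varying traps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We give a short proof of the theorem of Croydon and Muirhead that the Bouchaud trap model on the integers, with an arbitrary slowly varying trap distribution, converges jointly with its clock to a Brownian motion time-changed by an extremal process. The proof rests on one inequality, which compares the clock with the deepest trap visited by the same time. This inequality is the sum of two first-moment bounds. One is Markov's inequality, and the other comes from the fact that a simple random walk visits, on average, at most two sites exactly $r$ times.
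\end{abstract}
\maketitle

\section{Introduction}

The Bouchaud trap model (BTM) was proposed in \cite{Bouchaud92} as a simple description of glassy dynamics, and has become a basic example of a random walk slowed down by its environment (see \cite{BenArous06} for a survey). Its scaling limit on the integers depends on the tail of the trap depths. Integrable traps lead to Brownian motion, and regularly varying traps of index $\alpha\in(0,1)$ lead to the FIN diffusion \cite{FIN02,BenArous15}. For slowly varying traps, Croydon and Muirhead \cite{CM15} identified a third limit, which they called the extremal FIN process. The purpose of this article is to give a short and elementary proof of their theorem.

We begin with the model. Let $\tau=(\tau_x)_{x\in\ZZ}$ be independent and identically distributed (i.i.d.) random variables in $(0,\infty)$, and set
\[ L(u):=\frac{1}{\PP(\tau_0>u)},\qquad L^{-1}(z):=\inf\{u\ge0:L(u)>z\}. \]
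Our only assumption is that $L$ is finite and slowly varying:
\begin{equation}\label{eq:slow}
\lim_{u\to\infty}\frac{L(au)}{L(u)}=1\quad\text{for every }a>0.
\end{equation}
In particular, $\tau_0$ may have atoms. Given $\tau$, the BTM $X=(X_t)_{t\ge0}$ starts at the origin and jumps from $x$ to each of $x\pm1$ at rate $1/(2\tau_x)$.

To construct $X$, take a simple random walk $S=(S_i)_{i\ge0}$ started at $0$ and i.i.d.\ exponential variables $\xi=(\xi_i)_{i\ge0}$ of mean one, with $S$, $\xi$ and $\tau$ independent. The \emph{clock process} $A$, its inverse $I^S$ and the BTM are then
\[ A_s:=\sum_{0\le i\le s}\xi_i\tau_{S_i},\qquad I^S_t:=\inf\{s\ge0:A_s>t\},\qquad X_t:=S_{I^S_t}. \]
Throughout, $\PP$ and $\EE$ average over all the randomness, including $\tau$. Thus the law of $X$ under $\PP$ is the \emph{annealed} law.

\subsection{The limit process}\label{subsec:limit}

Let $B$ be a standard Brownian motion, and let $\mathcal{P}=(x_i,v_i)_{i\ge1}$ be an independent Poisson point process on $\RR\times(0,\infty)$ of intensity $v^{-2}\,dx\,dv$. Writing $B[0,s]$ for the range of $B$ up to time $s$, and taking $\sup\emptyset:=0$, put
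\[ m^B_s:=\sup\{v_i:x_i\in B[0,s]\},\qquad I^B_t:=\inf\{s\ge0:m^B_s>t\}. \]
The extremal FIN process is $(B_{I^B_t})_{t\ge0}$.

Almost surely, $\mathcal{P}$ has finitely many points in each set $[-K,K]\times(\varepsilon,\infty)$ with $K,\varepsilon>0$, the $v_i$ are unbounded, and $B[0,s]$ increases to $\RR$. It follows that, almost surely, $m^B$ and $I^B$ are finite, non-decreasing and right-continuous. Also $m^B_0=0$ almost surely.

\subsection{Main results}

The following statements are \cite[Theorems 1.1 and 1.2]{CM15}. They concern the space $D(\RR^+)$ of c\`adl\`ag functions, whose $M_1$ and $L_{1,\mathrm{loc}}$ topologies are recalled in Appendix~\ref{sec:appendix}.

\begin{theorem}[Scaling limit of the clock process]\label{thm:A}
Under the annealed law, as $n\to\infty$,
\[ \left(\frac1nL\left(\frac1nA_{n^2t}\right)\right)_{t\ge0}\Rightarrow\left(m^B_t\right)_{t\ge0} \]
in distribution with respect to the $M_1$ topology.
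\end{theorem}

\begin{theorem}[Scaling limit of the BTM]\label{thm:X}
Under the annealed law, as $n\to\infty$,
\[ \left(\frac1nX_{nL^{-1}(nt)}\right)_{t\ge0}\Rightarrow\left(B_{I^B_t}\right)_{t\ge0} \]
in distribution with respect to the $L_{1,\mathrm{loc}}$ topology, jointly with the convergence in Theorem~\ref{thm:A}.
\end{theorem}

To describe the proof, let
\[ M_s:=\max_{0\le i\le s}\tau_{S_i} \]
be the depth of the deepest trap visited by step $s$. We show that, under a suitable coupling and for fixed $s,v>0$, the three events
\[ \{A_{n^2s}>nL^{-1}(nv)\},\qquad\{M_{n^2s}>L^{-1}(nv)\},\qquad\{m^B_s>v\} \]
coincide up to sets of vanishing probability. The rest is monotonicity: varying $v$ locates the clock, and varying $s$ locates its inverse.

\begin{remark}[Comparison with the original proof]
As in \cite{CM15}, we follow the principle that the deepest trap governs the clock, which for i.i.d.\ sums goes back to Darling \cite{Darling52}. The main obstacle is that the walk may have discovered this trap too recently to have spent much time there. In \cite{CM15} this is overcome by showing that record times are well separated, bounding the local time accumulated after each record, and moving to a randomly shifted time. The clock is then squeezed between a maximum and a sum, whose limits come from the functional limit theorems of Lamperti \cite{Lamperti64} and Kasahara \cite{Kasahara86}.

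Here we instead count the sites at which little time has been spent (Lemma~\ref{lem:few}). They are so few that a union bound shows none of them to be deep. This gives a comparison of $A$ and $M$ at the same deterministic time (Proposition~\ref{prop:compare}), which is the new step. It removes the need for records, time shifts, Brownian local times, auxiliary slowly diverging sequences and the theorems of Lamperti and Kasahara. Nor do we use tightness criteria, or continuity theorems for inversion and composition. Beyond basic probability, we quote Donsker's theorem with Skorohod's representation, the generating function of the return time of $S$, and the criterion for $M_1$ convergence of monotone functions.
\end{remark}

\begin{remark}[Origin of the ingredients]
The count in Lemma~\ref{lem:few} is a simple extension of Newman's observation \cite{Newman84} that the mean number of sites visited exactly once is two. Lemma~\ref{lem:sv} is a standard estimate of Karamata type \cite{Bingham87}. Similar estimates, together with first-moment bounds for hitting times, are used in the study of quenched localisation in \cite{CM17}; see also \cite{Muirhead15} for localisation at a fixed time. The idea of building the discrete landscapes from their limit is taken from Fontes, Isopi and Newman \cite{FIN02}, and Poisson couplings are used for a related slowly varying model in \cite{CFJ22}. Limit theorems for the maximum of a random scenery along a random walk, of which Proposition~\ref{prop:max} is an elementary instance, are due to Franke and Saigo \cite{Franke09}. We prove the versions that we need.
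\end{remark}

Section~\ref{sec:prelim} contains two lemmas, one on the trap distribution and one on the walk. Section~\ref{sec:proof} compares the three events above and deduces both theorems. Appendix~\ref{sec:appendix} recalls the topologies. The further results of \cite{CM15} (refinements under an extra tail assumption, the limit $\alpha\to0$, and transparent traps) are not treated here.

\section{Preliminary results}\label{sec:prelim}

\subsection{Slowly varying tails}

Assumption \eqref{eq:slow} enters the proof only through the next lemma. Its second part says that a trap is much less likely to have depth comparable to $u$ than to have depth exceeding $u$. For $u>0$, define
\[ \rho(u):=\EE\left[\min\left\{\frac{\tau_0}{u},\frac{u}{\tau_0}\right\}\right]. \]

\begin{lemma}[Consequences of slow variation]\label{lem:sv}
We have
\[ \lim_{z\to\infty}\frac{L(L^{-1}(z))}{z}=1\qquad\text{and}\qquad\lim_{u\to\infty}L(u)\rho(u)=0. \]
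\end{lemma}

\begin{proof}
As $z\to\infty$, the number $u=L^{-1}(z)$ tends to infinity and satisfies $L(u/2)\le z<L(2u)$. So the first limit follows from \eqref{eq:slow}. For the second,
\[ L(u)\rho(u)=L(u)\int_0^1\PP(au<\tau_0<u/a)\,da\le\int_0^1\left(\frac{L(u)}{L(au)}-\frac{L(u)}{L(u/a)}\right)da. \]
The last integrand is non-negative and tends to zero for each $a$, so it is enough to dominate it. Choose $u_0$ such that $L(2w)\le\sqrt2\,L(w)$ for all $w\ge u_0$. Applying this $\ceil{\log_2(1/a)}$ times, starting from $w=\max\{au,u_0\}$, and using $L\ge1$, we get
\[ L(u)\le\sqrt{2/a}\;L(\max\{au,u_0\})\le\sqrt{2/a}\;L(u_0)L(au). \]
Hence the integrand is at most $L(u_0)\sqrt{2/a}$, which is integrable on $(0,1)$.
\end{proof}

\subsection{Sites of small local time}

For an integer $k\ge0$, define the local times
\[ \ell_k(x):=\sum_{i=0}^k\xi_i\mathbf{1}_{\{S_i=x\}},\qquad x\in\ZZ. \]
These are independent of $\tau$, and $A_k=\sum_x\ell_k(x)\tau_x$.

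\begin{lemma}[Few sites have small local time]\label{lem:few}
For every integer $k\ge0$ and every $y>0$,
\[ \sum_{x\in\ZZ}\PP\left(0<\ell_k(x)\le y\right)\le2y. \]
\end{lemma}

\begin{proof}
For $r\ge1$, let $N_r$ be the number of sites that occur exactly $r$ times among $S_0,\dots,S_k$. We first show that $\EE N_r\le2$.

Let $0=T_0<T_1<\cdots$ be the times at which $S$ is at the origin, and let $q_a:=\PP(T_1>a)$. By time reversal, $q_a$ is also the probability that $S_a\notin\{S_0,\dots,S_{a-1}\}$. A site counted by $N_r$ is first reached after some number $a$ of steps, receives its $r$th visit $b$ steps later, and is avoided during the remaining $c$ steps. By the Markov property,
\begin{equation}\label{eq:count}
\EE N_r=\sum_{b=0}^k\PP(T_{r-1}=b)\sum_{a+c=k-b}q_aq_c.
\end{equation}
The classical formula $\EE[z^{T_1}]=1-\sqrt{1-z^2}$ for $0<z<1$ (see \cite[Chapter XI]{Feller68}) gives
\[ \Big(\sum_{a\ge0}q_az^a\Big)^2=\left(\frac{1-\EE[z^{T_1}]}{1-z}\right)^2=\frac{1+z}{1-z}=1+2z+2z^2+\cdots. \]
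So each inner sum in \eqref{eq:count} is at most $2$, and therefore $\EE N_r\le2$.

Given $S$, the local time of a site visited $r$ times is distributed as the $r$th arrival time $\Gamma_r$ of a Poisson process of rate one. The mean number of arrivals in $[0,y]$ is $y$, and so
\[ \sum_{x\in\ZZ}\PP\left(0<\ell_k(x)\le y\right)=\sum_{r\ge1}\EE[N_r]\,\PP(\Gamma_r\le y)\le2\sum_{r\ge1}\PP(\Gamma_r\le y)=2y.\qedhere \]
\end{proof}

\section{Convergence of the clock process and the BTM}\label{sec:proof}

We first compare $M$ with $m^B$, and then $A$ with $M$. The symbol $\sd$ denotes symmetric difference.

\subsection{The deepest visited trap}\label{subsec:coupling}

We construct a copy of the model for each $n$, all on one probability space. By Donsker's theorem and Skorohod's representation theorem (see \cite{Billingsley99}), there are simple random walks $S^{(n)}$ and a Brownian motion $B$ such that, almost surely,
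\begin{equation}\label{eq:donsker}
B^n_t:=\frac1nS^{(n)}_{\floor{n^2t}}\longrightarrow B_t\quad\text{uniformly on compact time intervals.}
\end{equation}
Take $\mathcal{P}$ and $\xi$ independent of these processes and of each other. For $x\in\ZZ$, let
\[ V^{(n)}_x:=\sup\{v_i:x\le nx_i<x+1\}. \]
For fixed $n$ these variables are i.i.d., with distribution function $v\mapsto e^{-1/(nv)}$. Hence the variables $U^{(n)}_x:=\exp\{-1/(nV^{(n)}_x)\}$ are i.i.d.\ and uniform on $(0,1)$. With $F:=1-1/L$ the distribution function of $\tau_0$, set
\[ \tau^{(n)}_x:=\min\{u\ge0:F(u)\ge U^{(n)}_x\}. \]
Then $(S^{(n)},\xi,\tau^{(n)})$ has the law of $(S,\xi,\tau)$. Moreover, whenever $F(u)>0$,
\begin{equation}\label{eq:deep}
\tau^{(n)}_x>u\iff U^{(n)}_x>F(u)\iff V^{(n)}_x>\frac{-1}{n\log F(u)}.
\end{equation}
From now on, the processes $A$, $M$, $I^S$ and $X$ at scale $n$ are built from this copy, and we drop the superscript $(n)$.

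\begin{proposition}[The deepest trap and the extremal process]\label{prop:max}
Fix $s,v>0$, and suppose that $L(u_n)/n\to v$. Then, as $n\to\infty$,
\[ \PP\left(\{M_{n^2s}>u_n\}\sd\{m^B_s>v\}\right)\to0. \]
\end{proposition}

\begin{proof}
Since $-\log F(u_n)\sim1/L(u_n)$, the levels $w_n:=-1/(n\log F(u_n))$ converge to $v$. Put
\[ R_n:=\Big[\min_{t\le s}B^n_t,\ \max_{t\le s}B^n_t+\frac1n\Big),\qquad R:=B[0,s]. \]
The walk visits every integer between its minimum and its maximum. So, by \eqref{eq:deep}, $M_{n^2s}>u_n$ if and only if $\mathcal{P}$ has a point in $R_n\times(w_n,\infty)$. By definition, $m^B_s>v$ if and only if $\mathcal{P}$ has a point in $R\times(v,\infty)$. If exactly one of these events occurs, then $\mathcal{P}$ has a point in the symmetric difference of the two rectangles. Given $B^n$ and $B$, the probability of this is bounded by the intensity of that set, which is at most
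\[ \frac{|R_n\sd R|}{w_n}+|R|\left|\frac1{w_n}-\frac1v\right|, \]
where $|\cdot|$ applied to a set is Lebesgue measure. This tends to zero almost surely by \eqref{eq:donsker}. Bounded convergence for the conditional probabilities completes the proof.
\end{proof}

\subsection{Comparing the clock with the deepest trap}

The following inequality holds for every trap distribution.

\begin{proposition}[The clock and the deepest trap]\label{prop:compare}
For all $n\ge1$ and $s,u>0$,
\[ \PP\left(\{A_{n^2s}>nu\}\sd\{M_{n^2s}>u\}\right)\le(s+2)\,n\rho(u). \]
\end{proposition}

\begin{proof}
Let $k:=\floor{n^2s}$, so that $k+1\le(s+1)n^2$. On the event $\{M_k\le u\}$, the clock $A_k$ equals $\sum_{i=0}^k\xi_i\tau_{S_i}\mathbf{1}_{\{\tau_{S_i}\le u\}}$. By the independence of $S$, $\xi$ and $\tau$, each term of this sum has mean $\EE[\tau_0\mathbf{1}_{\{\tau_0\le u\}}]$. Markov's inequality gives
\[ \PP(A_k>nu,\ M_k\le u)\le(s+1)\,n\,\EE\left[\frac{\tau_0}{u}\mathbf{1}_{\{\tau_0\le u\}}\right]. \]

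If instead $A_k\le nu$ and $M_k>u$, then some visited site $x$ has $\tau_x>u$ and $\ell_k(x)\tau_x\le nu$. Take a union bound over $x$, use the independence of $\tau_x$ and $\ell_k(x)$, and apply Lemma~\ref{lem:few}:
\begin{align*}
\PP(A_k\le nu,\ M_k>u)&\le\int_{(u,\infty)}\sum_{x\in\ZZ}\PP\left(0<\ell_k(x)\le\frac{nu}{w}\right)\PP(\tau_0\in dw)\\
&\le2n\,\EE\left[\frac{u}{\tau_0}\mathbf{1}_{\{\tau_0>u\}}\right].
\end{align*}
The two expectations add up to $\rho(u)$, and the result follows.
\end{proof}

\subsection{Proof of the main results}

\begin{proof}[Proof of Theorems \ref{thm:A} and \ref{thm:X}]
Fix $s,v>0$ and take $u_n:=L^{-1}(nv)$. By Lemma~\ref{lem:sv}, $L(u_n)/n\to v$ and $n\rho(u_n)\to0$. Propositions \ref{prop:max} and \ref{prop:compare} therefore give
\[ \PP\left(\{A_{n^2s}>nL^{-1}(nv)\}\sd\{m^B_s>v\}\right)\to0. \]
By a diagonal argument, any subsequence has a further subsequence along which these probabilities are summable for every pair of positive rationals $(s,v)$. It suffices to prove that both limits in the theorems hold almost surely along this further subsequence, to which we now restrict $n$. By the Borel--Cantelli lemma, almost surely, for each such pair and all large $n$,
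\begin{equation}\label{eq:key}
A_{n^2s}>nL^{-1}(nv)\iff m^B_s>v.
\end{equation}
Fix an outcome for which this holds, together with \eqref{eq:donsker} and the path properties in Section~\ref{subsec:limit}. The rest of the argument is deterministic. In it, $s$ and $v$ always denote positive rationals, and we write
\[ C_n(t):=\frac1nL\left(\frac1nA_{n^2t}\right),\qquad I_n(t):=\frac1{n^2}I^S_{nL^{-1}(nt)}. \]
Both functions are non-decreasing.

\smallskip
\emph{The clock.} Let $t\ge0$ be a continuity point of $m^B$; note that $t=0$ is one. If $v>m^B_t$, there is an $s>t$ with $m^B_s\le v$. Then \eqref{eq:key} gives, for large $n$,
\[ C_n(t)\le C_n(s)\le\frac1nL(L^{-1}(nv)), \]
and the right-hand side tends to $v$. If $v<m^B_t$, then $t>0$ and there is an $s<t$ with $m^B_s>v$. Then \eqref{eq:key} and the definition of $L^{-1}$ give $C_n(t)\ge C_n(s)>v$ for large $n$. Hence $C_n(t)\to m^B_t$. By Lemma~\ref{lem:m1}, $C_n\to m^B$ in the $M_1$ topology.

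\smallskip
\emph{The inverse clock.} By the definition of $I^S$, the left-hand side of \eqref{eq:key} says exactly that $I_n(v)\le s$. Let $t>0$ be a continuity point of $I^B$. If $s>I^B_t$, there is a $v>t$ with $s>I^B_v$. Then $m^B_s>v$, so $I_n(t)\le I_n(v)\le s$ for large $n$. If $s<I^B_t$, there is a $v<t$ with $s<I^B_v$. Then $m^B_s\le v$, so $I_n(t)\ge I_n(v)>s$ for large $n$. Hence $I_n(t)\to I^B_t$.

\smallskip
\emph{The position.} By the previous step, \eqref{eq:donsker} and the continuity of $B$,
\[ \frac1nX_{nL^{-1}(nt)}=B^n_{I_n(t)}\longrightarrow B_{I^B_t} \]
at every continuity point $t>0$ of $I^B$, and so for all but countably many $t$. Let $T$ be such a point. Then $K:=\sup_nI_n(T)$ is finite, and for $t\le T$ we have
\[ |B^n_{I_n(t)}|\le\sup_j\,\sup_{r\le K}|B^j_r|<\infty \]
by \eqref{eq:donsker}. Bounded convergence yields
\[ \int_0^T\left|\frac1nX_{nL^{-1}(nt)}-B_{I^B_t}\right|dt\to0. \]
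Since $T$ can be taken arbitrarily large, this is convergence in $L_{1,\mathrm{loc}}$. The two limits hold for the same outcome and the same subsequence, so the convergence in distribution is joint.
\end{proof}

\begin{remark}[Fixed times]
The process $m^B$ can jump at a given $t>0$ only if $B_t$ is one of the $x_i$, and $I^B$ can jump at $t$ only if $t$ is one of the $v_i$. Both events have probability zero. The proof therefore also gives joint convergence of the finite-dimensional distributions at positive times in Theorems \ref{thm:A} and \ref{thm:X}. For the BTM, this does not follow from $L_{1,\mathrm{loc}}$ convergence alone.
\end{remark}

\appendix

\section{The two topologies}\label{sec:appendix}

Let $f_n,f\in D(\RR^+)$. Convergence $f_n\to f$ in $L_{1,\mathrm{loc}}$ means that $\int_0^T|f_n(t)-f(t)|\,dt\to0$ for every $T>0$.

The completed graph of a c\`adl\`ag function is the curve obtained from its graph by filling in each jump with a vertical segment. Convergence in $M_1$ on $[0,T]$ means that the completed graphs over $[0,T]$ have continuous, order-preserving parametrisations by $[0,1]$ whose uniform distance tends to zero. Convergence in $M_1$ on $\RR^+$ means that this holds for every continuity point $T>0$ of $f$. We use only the following textbook fact, which is \cite[Corollary 12.5.1]{Whitt02} applied on each such interval.

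\begin{lemma}[$M_1$ convergence of monotone functions]\label{lem:m1}
Let $f_n,f\in D(\RR^+)$ be non-decreasing. If $f_n(t)\to f(t)$ at $t=0$ and at every continuity point $t$ of $f$, then $f_n\to f$ in the $M_1$ topology.
\end{lemma}

\end{document}
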